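\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SQ}{\mathrm{SS}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dmd}{\hfill$\diamond$}

\begin{document}
\title{Online Bin Packing, Sums of Squares\\and Max-Weight Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the performance ratios of the Sum-of-Squares algorithm for online bin packing. This algorithm counts the partly filled bins at each level and places every item so as to minimize the sum of the squared counts. Csirik, Johnson, Kenyon, Orlin, Shor and Weber proved that it is asymptotically optimal for every perfectly packable distribution, and asked how badly it can do on other inputs. Its asymptotic worst-case ratio was known to lie between $2$ and $25/9$, and its largest expected ratio over i.i.d.\ inputs between $3/2$ and $25/9$. We show that both are exactly $2$. Our approach treats the bin counts as queues which play the role of dual variables, so that the algorithm becomes a max-weight rule. We prove that it uses fewer than $2\,\OPT+\log_2\OPT+4$ bins on every list. We also express its expected ratio for every distribution through a convex program, and find distributions with two item sizes for which this ratio approaches $2$.

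These results remain true when squares are replaced by $r$th powers, for any $r>1$. We further show that for every such $r$ the expected waste on $n$ items from a perfectly packable distribution is $O(\sqrt n)$, as the same authors conjectured.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Bin packing is a basic model for assigning jobs to servers, cutting stock and filling frames with messages. In the online version, items arrive one at a time, and each must be put into a bin before the next is seen. The goal is to use few bins.

Online algorithms for this problem are judged in two ways. A worst-case analysis compares the algorithm with the offline optimum on every list of items. An average-case analysis makes the comparison on items drawn from a distribution, which is usually unknown to the algorithm. The Sum-of-Squares algorithm is a standard example of a simple rule that needs no statistics and yet is asymptotically optimal for a large class of distributions. We study how it behaves outside that class, in both senses.

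We work with the following model.

\noindent\hrulefill\\
\textbf{Online Bin Packing Model:}

Bins have an integer capacity $B$. A list $L$ consists of items with sizes $s_1,s_2,\ldots,s_n$ in $\{1,\ldots,B\}$. The \emph{level} of a bin is the total size of its items, and its \emph{gap} is $B$ minus its level. Only nonempty bins are counted. For $1\le h\le B-1$, let $N_t(h)$ be the number of bins of level $h$ after $t$ items. The \emph{waste} of a packing is the sum of its gaps divided by $B$. We write $\OPT(L)$ for the least number of bins that can hold $L$, and $\vol(L)=\sum_t s_t/B\le\OPT(L)$.

Fix $r>1$. The algorithm $\SQ_r$ places each item so that $\sum_h N(h)^r$ is as small as possible afterwards. Ties may be broken by any online rule. Sum-of-Squares is the case $r=2$. The number of bins used is denoted by $\SQ_r(L)$.

The \emph{asymptotic worst-case ratio} is
\[
R^\infty_r=\limsup_{k\to\infty}\ \sup\left\{\frac{\SQ_r(L)}{\OPT(L)}:\ \OPT(L)=k\right\},
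\]
where the supremum is over all capacities and lists. If $L_n$ consists of $n$ independent items with size distribution $p$, the \emph{asymptotic expected ratio} is
\[
\ER_r(p)=\limsup_{n\to\infty}E\left[\frac{\SQ_r(L_n)}{\OPT(L_n)}\right].
\]
\noindent\hrulefill\\

Our main result is that $R^\infty_r=\sup_{B,p}\ER_r(p)=2$ for every $r>1$. The next two subsections review what was known and explain what is new.

\subsection{Related Work}
\label{sec:related}
The best asymptotic worst-case ratio of any online bin packing algorithm lies between $1.54$ and $1.58$ \cite{BBDEL18,BBDEL21}. For i.i.d.\ integer sizes, Courcoubetis and Weber \cite{CW90} showed that the expected waste of an optimal packing is $O(1)$, $\Theta(\sqrt n)$ or $\Theta(n)$. In the first two cases the distribution is called \emph{perfectly packable}. Algorithms with sublinear regret for all distributions are given in \cite{RT93,GR20,LL21}. They either solve offline packing problems along the way or use a potential function with tuned parameters.

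Sum-of-Squares was introduced in \cite{CJKSW99} and analyzed by Csirik, Johnson, Kenyon, Orlin, Shor and Weber \cite{CJKOSW06}. They proved that its expected waste is $O(\sqrt n)$ for every perfectly packable distribution. For general inputs they obtained
\[
2\le R^\infty_2\le 3,\qquad \frac32\le\sup_{B,p}\ER_2(p)\le 3,
\]
and listed both values as open problems. Csirik, Johnson and Kenyon \cite{CJK05} lowered the upper bound to $25/9$. We know of no later improvement, and the lower bound $3/2$ is the one quoted in the more recent account \cite{ADKS22}. The authors of \cite{CJKOSW06} also considered $\SQ_r$. They proved that its waste is sublinear on perfectly packable distributions, and conjectured that for every $r>1$ it has the same average-case behavior as Sum-of-Squares.

Our point of view comes from max-weight scheduling \cite{TE92}, and specifically from its use by Tan and Srikant \cite{TS10} in online advertising. They identify a queue with a scaled Lagrange multiplier of a long-run optimization problem. They then compare the Lyapunov drift of the max-weight rule with that of an offline solution, and obtain a bound valid on every sample path from the states in which the rule refuses an action. A primal-dual reading of Sum-of-Squares was given by Gupta and Radovanovi\'c \cite{GR20}.

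Two further ideas from queueing theory appear below. In overloaded switched networks, max-weight queues grow in the direction that minimizes the Lyapunov function \cite{SW11}. In critically loaded networks, they stay close to a set of invariant states, which is known as state space collapse \cite{Bra98,SW12}. Pathwise fluctuation bounds for the quadratic max-weight rule in switched networks are proved in \cite{STG20}.

\subsection{Our Contributions and Their Relation to Earlier Results}
\label{sec:contrib}
We first prove that $\SQ_r(L)<2\,\OPT(L)+\log_2\OPT(L)+4$ for every list (Theorem~\ref{thm:worst}). The starting point is an observation of \cite{CJKOSW06}: when an item of size $s$ opens a bin, the counts are nondecreasing along arithmetic progressions of step $s$. The earlier bounds use this to estimate the average level of the bins. We instead compare, for every threshold $z$, the number of bins with level at most $z$ and the number with gap at most $z$. The new step is to reduce this comparison from $z$ to $z\bmod s$.

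Next, we show that the expected ratio for any distribution is determined by a convex program (Theorem~\ref{thm:limit}). This is the analogue for bin packing of the overload result in \cite{SW11}. It leads to distributions with two sizes whose ratio tends to $2$ (Theorem~\ref{thm:lower}). Hence random inputs can be as bad for Sum-of-Squares as adversarial ones, and both open problems have the answer $2$.

Finally, we prove the conjectured $O(\sqrt n)$ bound on the waste of $\SQ_r$ for all perfectly packable distributions and all $r>1$ (Theorem~\ref{thm:sqrt}). The difficult range is $1<r<2$, where a one-step drift argument gives only $O(n^{1/r})$. We obtain the bound from a stronger statement that holds on every sample path.

\subsection{Outline of the Paper}
Section~\ref{sec:program} sets up a convex program over long-run packings. Section~\ref{sec:alg} interprets the algorithm as a max-weight rule and analyzes its worst-case and long-run performance. Section~\ref{sec:lower} gives the matching lower bound. Section~\ref{sec:perfect} treats perfectly packable distributions, and Section~\ref{sec:concl} concludes. The drift and fluctuation arguments are in the Appendix.

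\section{A Convex Program for Long-Run Packings}
\label{sec:program}
Let $\cS$ be the support of $p$. Let $A_t\in\mathbb{Z}_+^{\cS}$ count the items of each size among the first $t$. A \emph{configuration} is a nonzero vector $c\in\mathbb{Z}_+^{\cS}$ whose level $|c|=\sum_s s\,c_s$ is at most $B$. A \emph{fractional packing} of $p$ is a vector $x\ge0$, indexed by configurations, such that
\begin{equation}\label{eq:packing}
\sum_c x_c\,c=p.
\end{equation}
Its \emph{profile} is the vector $w$ with $w(h)=\sum_{|c|=h}x_c$ for $1\le h\le B-1$. The set $\cW$ of all profiles is a nonempty compact polytope. The number of bins per item depends only on the profile:
\begin{equation}\label{eq:beta}
\sum_c x_c=\beta(w)\triangleq\sum_s p_s\frac sB+\sum_{h=1}^{B-1}\Big(1-\frac hB\Big)w(h).
\end{equation}
The distribution is perfectly packable exactly when $0\in\cW$.

Let $\beta^*=\min_{w\in\cW}\beta(w)$. Then
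\begin{equation}\label{eq:lln}
\OPT(L_n)/n\to\beta^*\quad\text{almost surely}.
\end{equation}
To see this, minimize $\sum_c x_c$ subject to \eqref{eq:packing} with $A_n$ in place of $p$. Rounding up a basic solution shows that the value is within $|\cS|$ of $\OPT(L_n)$. The value is also continuous and homogeneous in the right-hand side, so \eqref{eq:lln} follows from the law of large numbers.

The algorithm does not minimize $\beta$. We will see that it solves the program
\begin{equation}\label{eq:program}
\min_{w\in\cW}\ \Phi(w),\qquad \Phi(w)\triangleq\frac1r\sum_{h=1}^{B-1}w(h)^r=\frac1r\|w\|_r^r .
\end{equation}
By strict convexity, \eqref{eq:program} has a unique solution, which we call $w^*$.

\section{The Max-Weight Rule and Its Performance}
\label{sec:alg}
\subsection{Bin Counts as Dual Variables}
\label{sec:dual}
Attach a multiplier $\pi(h)$ to the equation $w(h)=\sum_{|c|=h}x_c$ in \eqref{eq:program}. The Lagrangian is
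\[
\Phi(w)-\pi\cdot w+\sum_c x_c\,\pi(|c|),
\]
where full bins have price zero. Minimizing over $w$ gives $\pi=w^{r-1}$, with powers taken componentwise. This suggests using $N_t^{r-1}$ as a scaled vector of prices, in the way that queue lengths are used in \cite{TS10}.

A \emph{move} $(h,s)$, with $h+s\le B$, adds an item of size $s$ to a bin of level $h$. The value $h=0$ stands for a new bin. The move is \emph{available} if $h=0$ or a bin of level $h$ exists.

\noindent\hrulefill\\
\textbf{Online Algorithm $\SQ_r$:} (for each $t\ge0$)

When an item of size $s=s_{t+1}$ arrives, make an available move $(h,s)$ that minimizes $\Phi(N_{t+1})$. The move removes one unit from queue $h$ if $h>0$, and adds one unit to queue $h+s$ if $h+s<B$.

\noindent\hrulefill\\

A \emph{price vector} is a function $\pi:\{0,\ldots,B\}\to[0,\infty)$ with $\pi(0)=\pi(B)=0$. We identify it with its restriction to $\{1,\ldots,B-1\}$. Level $h$ is \emph{admissible} for $\pi$ if $h=0$ or $\pi(h)>0$. The price of an item of size $s$ is
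\begin{equation}\label{eq:u}
u_\pi(s)\triangleq\min\{\pi(h+s)-\pi(h):\ h\text{ admissible},\ h+s\le B\}.
\end{equation}
For $\pi=N_t^{r-1}$, the admissible levels are those of the available moves, and $\pi(h+s)-\pi(h)$ is the first-order change in $\Phi$. Up to second-order terms, $\SQ_r$ therefore chooses the move of maximum weight $\pi(h)-\pi(h+s)$.

The following weak duality statement is a version, for arbitrary prices, of a reordering argument in \cite{CJKOSW06}.

\begin{lemma}\label{lem:price}
Let $\pi$ be a price vector and $h$ an admissible level. If $c\in\mathbb{Z}_+^{\cS}$ and $h+|c|\le B$, then
\[
\pi(h)+u_\pi\cdot c\le\pi(h+|c|).
\]
Consequently, $u_\pi\cdot p\le\pi\cdot w$ for every $w\in\cW$.\dmd
\end{lemma}

The proof is in Appendix~\ref{app:price}.

\subsection{An Upper Bound on the Number of Bins}
\label{sec:worst}
This subsection makes no statistical assumption. We use only the states in which the algorithm refuses to open a bin.

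\begin{definition}[``Downhill Rule'']
An online rule is \emph{downhill} if it opens a bin for an item of size $s$ only when the following holds: for every $h$ with $1\le h\le B-s$ and $N(h)>0$, we have $h+s<B$ and $N(h+s)\ge N(h)$.\dmd
\end{definition}

Any rule that greedily minimizes $\sum_h f(N(h))$, with $f$ convex and strictly increasing, is downhill. Indeed, for $s=B$ there is nothing to check, and for $s<B$ opening a bin strictly increases the sum. If the condition fails at some $h$, then the move $(h,s)$ either fills a bin or has $N(h+s)\le N(h)-1$. In both cases it does not increase the sum. In particular, $\SQ_r$ is downhill.

For an integer $z\ge0$, define the \emph{imbalance} of a packing by
\begin{equation}\label{eq:D}
D(z)\triangleq\#\{\text{bins with level}\le z\}-\#\{\text{bins with gap}\le z\}.
\end{equation}
Full bins are included and have gap $0$.

\begin{lemma}\label{lem:mod}
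Suppose that a downhill rule is about to open a bin for an item of size $s$.
\begin{itemize}
\item[(a)] The existing bins can be partitioned into \emph{chains}. In each chain, the levels form an arithmetic progression of step $s$, and the fullest bin has gap less than $s$.
\item[(b)] If $2z<B$, then $D(z)\le D(z\bmod s)$.\dmd
\end{itemize}
\end{lemma}

\begin{IEEEproof}
For each $h\le B-s$, the downhill condition lets us map the bins of level $h$ injectively to bins of level $h+s$. The maximal paths of this map are the chains in (a).

For (b), write $z=js+\rho$ with $0\le\rho<s$. Consider a chain of $\ell$ bins, with levels $a,a+s,\ldots,a+(\ell-1)s$ and gaps $g,g+s,\ldots,g+(\ell-1)s$, where $0\le g<s$. Since $\rho<s$, its contribution to $D(\rho)$ is
\[
\mathbf 1\{a\le\rho\}-\mathbf 1\{g\le\rho\}.
\]
We show that its contribution to $D(z)$ is no larger.

If $\ell\ge j+1$, then exactly $j+\mathbf 1\{g\le\rho\}$ of its gaps are at most $z$, while at most $j+\mathbf 1\{a\le\rho\}$ of its levels are at most $z$. This gives the claim.

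If $\ell\le j$, then all its gaps are less than $js\le z$. All its levels then exceed $B-z>z$. Its contribution to $D(z)$ is $-\ell\le-1$, which again gives the claim.

Summing over the chains proves (b).
\end{IEEEproof}

We can now state the worst-case bound.

\begin{theorem}\label{thm:worst}
If a downhill rule packs a list $L$ into $m\ge2$ bins, then
\[
m\le 2\,\vol(L)+\lceil\log_2 m\rceil .
\]
In particular, for every $r>1$, every capacity and every nonempty list,
\[
\SQ_r(L)<2\,\OPT(L)+\log_2\OPT(L)+4.
\]
\dmd
\end{theorem}

\begin{IEEEproof}
We prove the following claim by induction on $i\ge1$:
\begin{equation}\label{eq:claim}
\text{if }2z<B\text{ and }z\le 2^{i-1}B/m,\text{ then }D(z)\le i\text{ at all times.}
\end{equation}
Adding an item to an existing bin raises its level and lowers its gap, so it cannot increase $D(z)$. Neither can opening a bin with an item larger than $z$. Thus $D(z)$ increases only when a bin is opened with an item of size $s\le z$, and then it increases by at most one. The same is true of the number of bins with level at most $z$.

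Let $i=1$, and consider the moment just before such an opening. Suppose some bin has level at most $z$. The part of its chain that starts from this bin has $\ell\le m-1$ bins and ends with a gap less than $s$. Hence
\[
B<z+(\ell-1)s+s\le(\ell+1)z\le mz\le B,
\]
which is impossible. So there is never more than one bin of level at most $z$, and $D(z)\le1$.

Now let $i\ge2$, and consider again the moment just before such an opening. The remainder $\rho=z\bmod s$ satisfies $\rho<s$ and $\rho\le z-s$, so $\rho<z/2$. By Lemma~\ref{lem:mod} and the induction hypothesis, $D(z)\le D(\rho)\le i-1$. After the opening, $D(z)\le i$. This proves \eqref{eq:claim}.

Taking $i=\lceil\log_2m\rceil$ gives $D(z)\le\lceil\log_2m\rceil$ whenever $2z<B$. A bin has level at most $B-1-z$ exactly when its gap exceeds $z$, and the same holds with level and gap exchanged. Therefore $D(B-1-z)=D(z)$, and the bound holds for all $0\le z\le B-1$. In the final packing,
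\[
\sum_{z=0}^{B-1}D(z)=\sum_{\text{bins}}(\text{gap}-\text{level})=B\big(m-2\,\vol(L)\big).
\]
This proves the first inequality.

Since $\lceil\log_2m\rceil\le 2m/3$ for $m\ge2$, it follows that $m\le6\,\OPT(L)$. Hence $\lceil\log_2m\rceil<\log_2\OPT(L)+4$, which gives the second inequality. The case $m=1$ is trivial.
\end{IEEEproof}

\begin{remark}
A single chain can be much less than half full on average. For example, two bins with levels $1$ and $s+1$, where $s=\lfloor B/2\rfloor+1$, are about a quarter full. The induction shows that such chains are compensated by nearly full bins that were created earlier. The theorem also covers rules that add a nonnegative fee for opening a bin to the potential, since these are still downhill.\dmd
\end{remark}

\subsection{Long-Run Behavior on Random Lists}
\label{sec:limit}
We return to i.i.d.\ items and begin with a drift bound. Write $[a]^+=\max\{a,0\}$.

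\begin{lemma}\label{lem:drift}
For every $w\in\cW$ and $t\ge0$,
\[
E[\Phi(N_{t+1})-\Phi(N_t)\mid N_t]\le N_t^{r-1}\cdot w+2r(t+1)^{[r-2]^+}.
\]
\dmd
\end{lemma}

This leads to a formula for the expected ratio. The proofs of Lemma~\ref{lem:drift} and of the next theorem are in Appendix~\ref{app:limit}.

\begin{theorem}\label{thm:limit}
For every distribution $p$ and every $r>1$, we have $E[N_n]/n\to w^*$ and
\[
\ER_r(p)=\lim_{n\to\infty}E\left[\frac{\SQ_r(L_n)}{\OPT(L_n)}\right]=\frac{\beta(w^*)}{\beta^*},
\]
where $w^*$ solves \eqref{eq:program}.\dmd
\end{theorem}

\begin{remark}
For $r=2$, the profile $w^*$ is the point of $\cW$ closest to the origin. If $p$ is perfectly packable, then $w^*=0$ and the ratio is $1$. Otherwise the algorithm prefers many bins spread over many levels to fewer bins on one level. The next section exploits this preference.\dmd
\end{remark}

\section{A Matching Lower Bound on the Expected Ratio}
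\label{sec:lower}
We use one large size, of which two items almost fill a bin, and one tiny size.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $B=2k^2+1$. Let $p$ give probability $\lambda=2/(k+1)$ to size $k^2$, and probability $1-\lambda=\lambda(k-1)/2$ to size $2$. Then, for every $r>1$,
\[
\ER_r(p)\ge 2\cdot\frac{1-k^{-(r-1)/r}}{1+1/k}.
\]
\dmd
\end{theorem}

\begin{IEEEproof}
Packing the large items in pairs and the small items in groups of $k^2$ shows that
\begin{equation}\label{eq:optub}
\beta^*\le\frac\lambda2+\frac{\lambda(k-1)}{2k^2}\le\frac\lambda2\Big(1+\frac1k\Big).
\end{equation}

For $j=0,\ldots,k-1$, give mass $\lambda/k$ to the configuration with one large item and $j$ small items. This is a fractional packing of $p$. Its $k$ levels $k^2+2j$ are distinct and less than $B$, so its profile has $r$-norm $\lambda k^{-(r-1)/r}$. Since $w^*$ has the least $r$-norm in $\cW$,
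\[
w^*(B-1)\le\|w^*\|_r\le\lambda k^{-(r-1)/r}.
\]

Let $x$ be a fractional packing with profile $w^*$. A bin cannot hold three large items. A bin with two large items has level $B-1$ and no room for a small item, so such bins have mass at most $w^*(B-1)$. The total mass of the bins containing a large item is $\lambda$ minus the mass of those containing two. Therefore
\begin{equation}\label{eq:sslb}
\beta(w^*)\ge\lambda-w^*(B-1)\ge\lambda\big(1-k^{-(r-1)/r}\big).
\end{equation}
Theorem~\ref{thm:limit}, together with \eqref{eq:optub} and \eqref{eq:sslb}, completes the proof.
\end{IEEEproof}

\begin{remark}
The small items have negligible volume, but one of them is enough to stop a second large item from entering a bin. The algorithm uses them to scatter half-filled bins over many levels. For $r=2$ and $k=25$, the bound is already $20/13>3/2$.\dmd
\end{remark}

The two open problems of \cite{CJKOSW06} on performance ratios are now settled.

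\begin{corollary}\label{cor:main}
For every $r>1$, and in particular for Sum-of-Squares,
\[
R^\infty_r=\sup_{B,p}\ER_r(p)=2 .
\]
\dmd
\end{corollary}

\begin{IEEEproof}
Since $\OPT(L_n)\ge n/B$, we have $\ER_r(p)\le R^\infty_r$ for every $p$. Theorem~\ref{thm:worst} gives $R^\infty_r\le2$. Letting $k\to\infty$ in Theorem~\ref{thm:lower} gives $\sup_{B,p}\ER_r(p)\ge2$.
\end{IEEEproof}

\section{Perfectly Packable Distributions and General Exponents}
\label{sec:perfect}
Suppose now that $0\in\cW$. For $r\le2$, Lemma~\ref{lem:drift} with $w=0$ gives $E[\Phi(N_n)]=O(n)$, and hence waste $O(n^{1/r})$. When $r<2$ this falls short of $\sqrt n$. The loss comes from short queues, at which $\Phi$ has curvature of order one. The following result avoids one-step estimates and holds for every list.

\begin{theorem}\label{thm:sqrt}
Let $p$ be perfectly packable and let $r>1$. There is a constant $K=K(B,p,r)$ such that, on every list with sizes in $\cS$ and for every $n$, the algorithm $\SQ_r$ satisfies
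\begin{equation}\label{eq:path}
\max_{t\le n}\|N_t\|_\infty\le K\Big(1+\max_{t\le n}\|A_t-tp\|_1\Big).
\end{equation}
In particular, its expected waste on $n$ i.i.d.\ items with distribution $p$ is $O(\sqrt n)$.\dmd
\end{theorem}

The proof is in Appendix~\ref{app:sqrt}.

\begin{remark}
The proof compares $\Phi$ with a dual objective that increases only at certain ``wasteful'' moves. Suppose the queues reached a size $R$ much larger than the fluctuations of the input. Then the two objectives would stay close at all times, which is a form of state space collapse. However, there are only $O(R)$ wasteful moves, and approximate complementary slackness shows that together they add almost nothing to the dual objective. This is a contradiction. The argument uses compactness and gives no explicit value for $K$.\dmd
\end{remark}

The order $\sqrt n$ is the best possible for those perfectly packable distributions whose optimal waste is unbounded \cite{CW90}.

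\section{Conclusions}
\label{sec:concl}
We have analyzed Sum-of-Squares as a max-weight rule whose queues are the numbers of bins at each level. A sample-path property of the rule shows that it uses at most $2\,\OPT+O(\log\OPT)$ bins. A drift comparison shows that on random lists it converges to the profile of least norm, and this profile can require almost twice the optimal number of bins. The worst-case ratio and the largest expected ratio are therefore both $2$.

The same conclusions hold for every exponent $r>1$, and every such exponent gives $O(\sqrt n)$ expected waste on perfectly packable distributions. We do not know whether the logarithmic term in Theorem~\ref{thm:worst} can be replaced by a constant, or how the constant in Theorem~\ref{thm:sqrt} depends on $B$ and $r$.

\begin{thebibliography}{99}
\bibitem{ADKS22} N.~Ayyadevara, R.~Dabas, A.~Khan, and K.~V.~N. Sreenivas. Near-optimal algorithms for stochastic online bin packing. In \emph{Proc. ICALP}, 2022. arXiv:2205.03622.
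\bibitem{BBDEL18} J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, L.~Epstein, and A.~Levin. A new and improved algorithm for online bin packing. In \emph{Proc. ESA}, 2018.
\bibitem{BBDEL21} J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, L.~Epstein, and A.~Levin. A new lower bound for classic online bin packing. \emph{Algorithmica}, 83, 2021.
\bibitem{Bra98} M.~Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. \emph{Queueing Systems}, 30, 1998.
\bibitem{CW90} C.~Courcoubetis and R.~R. Weber. Stability of on-line bin packing with random arrivals and long-run-average constraints. \emph{Probability in the Engineering and Informational Sciences}, 4, 1990.
\bibitem{CJK05} J.~Csirik, D.~S. Johnson, and C.~Kenyon. On the worst-case performance of the sum-of-squares algorithm for bin packing. arXiv:cs/0509031, 2005.
\bibitem{CJKOSW06} J.~Csirik, D.~S. Johnson, C.~Kenyon, J.~B. Orlin, P.~W. Shor, and R.~R. Weber. On the sum-of-squares algorithm for bin packing. \emph{Journal of the ACM}, 53(1):1--65, 2006. arXiv:cs/0210013.
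\bibitem{CJKSW99} J.~Csirik, D.~S. Johnson, C.~Kenyon, P.~W. Shor, and R.~R. Weber. A self organizing bin packing heuristic. In \emph{Proc. ALENEX}, 1999.
\bibitem{GR20} V.~Gupta and A.~Radovanovi\'c. Interior-point-based online stochastic bin packing. \emph{Operations Research}, 68(5), 2020.
\bibitem{LL21} S.~Liu and X.~Li. Online bin packing with known $T$. arXiv:2112.03200, 2021.
\bibitem{RT93} W.~T. Rhee and M.~Talagrand. On-line bin packing of items of random sizes, II. \emph{SIAM Journal on Computing}, 22(6), 1993.
\bibitem{SW11} D.~Shah and D.~Wischik. Fluid models of congestion collapse in overloaded switched networks. \emph{Queueing Systems}, 69, 2011.
\bibitem{SW12} D.~Shah and D.~Wischik. Switched networks with maximum weight policies: fluid approximation and multiplicative state space collapse. \emph{Annals of Applied Probability}, 22(1), 2012.
\bibitem{STG20} A.~Sharifnassab, J.~N. Tsitsiklis, and S.~J. Golestani. Fluctuation bounds for the max-weight policy with applications to state space collapse. \emph{Stochastic Systems}, 10(3), 2020.
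\bibitem{TS10} B.~Tan and R.~Srikant. Online advertisement, optimization and stochastic networks. arXiv:1009.0870, 2010.
\bibitem{TE92} L.~Tassiulas and A.~Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Transactions on Automatic Control}, 37(12), 1992.
\end{thebibliography}

\appendix
\subsection{Proof of Lemma~\ref{lem:price}}
\label{app:price}
The first inequality is trivial if $c=0$ or if its left-hand side is at most zero. Otherwise, list the $\ell$ items of $c$ in order of nonincreasing price $u_\pi$. For $0\le j\le\ell$, let $h_j$ be $h$ plus the sizes of the first $j$ items, and let $v_j$ be $\pi(h)$ plus their prices. The sequence $(v_j)$ is concave, with $v_0\ge0$ and $v_\ell>0$. Hence $v_j>0$ for all $j\ge1$.

We show by induction that $h_j$ is admissible and $\pi(h_j)\ge v_j$. This holds for $j=0$. If it holds for some $j<\ell$ and the next item has size $s$, then \eqref{eq:u} gives
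\[
\pi(h_{j+1})\ge\pi(h_j)+u_\pi(s)\ge v_{j+1}>0,
\]
so it holds for $j+1$. The case $j=\ell$ is the first inequality.

If $x$ is a fractional packing with profile $w$, we apply this inequality with $h=0$ to obtain
\[
u_\pi\cdot p=\sum_c x_c\,(u_\pi\cdot c)\le\sum_c x_c\,\pi(|c|)=\pi\cdot w .
\]

\subsection{Proofs of Lemma~\ref{lem:drift} and Theorem~\ref{thm:limit}}
\label{app:limit}
Let $\pi=N_t^{r-1}$. All counts are at most $t$, and for $0\le a\le t$ we have $(a+1)^{r-1}-a^{r-1}\le r(t+1)^{[r-2]^+}$. Hence an available move $(h,s)$ changes $\Phi$ by at most
\[
\pi(h+s)-\pi(h)+2r(t+1)^{[r-2]^+}.
\]
The algorithm does at least as well as the move attaining \eqref{eq:u}. The size $s_{t+1}$ is independent of $N_t$, so the expected change is at most $u_\pi\cdot p+2r(t+1)^{[r-2]^+}$. Lemma~\ref{lem:price} now gives Lemma~\ref{lem:drift}.

To prove the theorem, put $\alpha_t=(E\|N_t\|_r^r)^{1/r}$ and $\kappa=\|w^*\|_r$. Lemma~\ref{lem:drift} with $w=w^*$ and H\"older's inequality give
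\begin{align*}
\alpha_{t+1}^r&\le\alpha_t^r+r\kappa\,\alpha_t^{r-1}+2r^2(t+1)^{[r-2]^+}\\
&\le(\alpha_t+\kappa)^r+2r^2(t+1)^{[r-2]^+}.
\end{align*}
Fix $\eta>0$. Since $[r-2]^+<r-1$, there is a $t_0$ such that the last term is at most $r\eta(\eta t)^{r-1}$ for all $t\ge t_0$. Let $b_t=\alpha_{t_0}+(\kappa+\eta)t$. By convexity,
\[
b_{t+1}^r\ge(b_t+\kappa)^r+r\eta(\eta t)^{r-1}.
\]
Induction then shows that $\alpha_t\le b_t$ for $t\ge t_0$. As $\eta$ is arbitrary, Jensen's inequality yields
\[
\limsup_{n\to\infty}\big\|E[N_n]/n\big\|_r\le\|w^*\|_r .
\]

Let $x_c$ be the expected number of bins with content $c$ after $n$ items, divided by $n$. This is a fractional packing of $p$, and its profile is $E[N_n]/n$. So $E[N_n]/n\in\cW$. Since $\cW$ is compact and $w^*$ is its unique point of least $r$-norm, we conclude that $E[N_n]/n\to w^*$. By \eqref{eq:beta}, $E[\SQ_r(L_n)]/n\to\beta(w^*)$.

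Finally, $\SQ_r(L_n)/n\le1$ and $n/\OPT(L_n)\le B$. By \eqref{eq:lln} and bounded convergence,
\[
E\left[\frac{\SQ_r(L_n)}{n}\left|\frac{n}{\OPT(L_n)}-\frac1{\beta^*}\right|\right]\to0,
\]
and the formula for the ratio follows.

\subsection{Proof of Theorem~\ref{thm:sqrt}}
\label{app:sqrt}
Here $\|\cdot\|$ is the maximum norm. The letter $C$ denotes constants that depend only on $B$, $p$ and $r$, and may change from line to line. Since $0\in\cW$, Lemma~\ref{lem:price} gives
\begin{equation}\label{eq:neg}
u_\pi\cdot p\le0\quad\text{for every price vector }\pi.
\end{equation}
Also, $\|u_\pi\|\le\|\pi\|$. Let $\Pi$ be the set of price vectors with $\|\pi\|\le1$ and $u_\pi\cdot p=0$. It contains $0$.

For a price vector $\pi$, a level $0\le h\le B$ and a move $(h,s)$ with $s\in\cS$, define
\begin{align*}
y_\pi(h)&\triangleq\min\{\pi(h+|c|)-u_\pi\cdot c:\ c\in\mathbb{Z}_+^{\cS},\ h+|c|\le B\},\\
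\sigma_\pi(h,s)&\triangleq y_\pi(h+s)-y_\pi(h)-u_\pi(s).
\end{align*}
We call $\sigma_\pi(h,s)$ the \emph{slack} of the move. Both quantities are bounded by $C\|\pi\|$ in absolute value. Write $y_\pi^-=[-y_\pi]^+$.

\begin{lemma}\label{lem:dual}
The following statements hold.
\begin{itemize}
\item[(a)] For every price vector $\pi$, we have $\sigma_\pi\ge0$ and $y_\pi=\pi-y_\pi^-$. Moreover, $y_\pi^-$ vanishes at $B$ and at every admissible level.
\item[(b)] If $\pi\in\Pi$ and $\pi'$ is any price vector, then $u_{\pi'}(s)\le u_\pi(s)+C\|\pi-\pi'\|$ for all $s\in\cS$. Hence $u_\pi$, $y_\pi$ and $\sigma_\pi$ are Lipschitz functions of $\pi$ on $\Pi$.
\item[(c)] If $\pi_j\to\pi$, $\|\pi_j\|\le1$ and $u_{\pi_j}\cdot p\to0$, then $\pi\in\Pi$. In particular, $\Pi$ is compact.\dmd
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Restricting the minimum in $y_\pi(h)$ to vectors with $c_s\ge1$ shows that $\sigma_\pi(h,s)\ge0$. Taking $c=0$ gives $y_\pi\le\pi$, with equality at $B$. By Lemma~\ref{lem:price}, equality also holds at admissible levels. At all other levels, $y_\pi(h)\le\pi(h)=0$.

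(b) Put $\epsilon=\|\pi-\pi'\|$, and obtain $\bar\pi$ from $\pi$ by replacing all entries that are at most $\epsilon$ by zero. A level admissible for $\bar\pi$ is admissible for both $\pi$ and $\pi'$. Hence
\[
u_{\bar\pi}\ge u_\pi-\epsilon,\qquad u_{\pi'}\le u_{\bar\pi}+4\epsilon .
\]
The vector $u_{\bar\pi}-u_\pi+\epsilon$ is nonnegative, and by \eqref{eq:neg} its inner product with $p$ is at most $\epsilon$. Its entries are therefore at most $\epsilon/\min_{s\in\cS}p_s$. This proves the inequality. If both vectors lie in $\Pi$, we can exchange their roles, which gives the Lipschitz property.

(c) For large $j$, every level admissible for $\pi$ is admissible for $\pi_j$, so $u_{\pi_j}\le u_\pi+2\|\pi_j-\pi\|$. Thus $u_\pi\cdot p\ge0$, and \eqref{eq:neg} gives equality.
\end{IEEEproof}

Suppose that \eqref{eq:path} fails for every $K$. Then there is a sequence of runs of the algorithm along which $b/R\to0$, where
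\[
R=\max_{t\le n}\|N_t\|,\qquad b=1+\max_{t\le n}\|A_t-tp\|_1 .
\]
In particular, $R\to\infty$. By stopping each run early, we may assume that $\|N_n\|=R$. Below, $o(1)$ refers to this sequence. It is uniform in time and in $\pi\in\Pi$, with the parameters $\delta$, $\eta$ and $\epsilon$ held fixed.

Let $\nu_t=N_t/R\in[0,1]^{B-1}$ and $P_t=\nu_t^{r-1}$, and let $e_t$ be the move made for item $t$. The function $a\mapsto a^{r-1}$ is uniformly continuous on $[0,2]$. So an available move $(h,s)$ in state $\nu_t$ changes $R\,\Phi(\nu)$ by
\begin{equation}\label{eq:change}
P_t(h+s)-P_t(h)+o(1).
\end{equation}
By homogeneity, the algorithm minimizes this change. Hence its move $e_{t+1}=(h,s)$ satisfies
\begin{equation}\label{eq:greedy}
P_t(h+s)-P_t(h)\le u_{P_t}(s)+o(1).
\end{equation}

Let $q=r/(r-1)$ and $\Phi^*(\pi)=\frac1q\sum_h\pi(h)^q$. For $\nu\in[0,1]^{B-1}$ and $\pi\in\Pi$, define
\begin{equation}\label{eq:Lambda}
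\Lambda(\nu,\pi)\triangleq\big[\Phi(\nu)+\Phi^*(\pi)-\pi\cdot\nu\big]+y_\pi^-\cdot\nu .
\end{equation}
Both terms are nonnegative. By Young's inequality, the bracket vanishes exactly when $\pi=\nu^{r-1}$. In that case the second term vanishes too, by Lemma~\ref{lem:dual}(a). The function $\Lambda$ is $C$-Lipschitz in $\nu$.

The dual objective is
\[
\Psi_t\triangleq\max_{\pi\in\Pi}J_t(\pi),\qquad J_t(\pi)\triangleq\frac1R\sum_{\tau\le t}\sigma_\pi(e_\tau)-\Phi^*(\pi).
\]
We have $\Psi_0=0$, and both $J_t(\pi)$ and $\Psi_t$ are nondecreasing in $t$. Since $y_\pi(0)=y_\pi(B)=0$, the slacks telescope:
\begin{equation}\label{eq:telescope}
\sum_{\tau\le t}\sigma_\pi(e_\tau)=y_\pi\cdot N_t-u_\pi\cdot A_t .
\end{equation}
For $\pi\in\Pi$ we have $|u_\pi\cdot A_t|=|u_\pi\cdot(A_t-tp)|\le b$. Therefore
\begin{equation}\label{eq:gap}
\Phi(\nu_t)-J_t(\pi)=\Lambda(\nu_t,\pi)+o(1).
\end{equation}

\medskip\noindent\emph{Step 1: $\Phi(\nu_t)-\Psi_t=o(1)$.}

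By \eqref{eq:gap}, the difference $G_t\triangleq\Phi(\nu_t)-\Psi_t$ equals $\min_{\pi\in\Pi}\Lambda(\nu_t,\pi)+o(1)$, so it suffices to bound it from above. Fix $\delta>0$. There is a $\gamma>0$ such that, for all $\nu\in[0,1]^{B-1}$,
\begin{equation}\label{eq:gamma}
\min_{\pi\in\Pi}\Lambda(\nu,\pi)\ge\delta/2\quad\Longrightarrow\quad u_{\nu^{r-1}}\cdot p\le-\gamma .
\end{equation}
Otherwise, we could find a convergent sequence $\nu^{(j)}\to\nu$ satisfying the left-hand condition, along which the inner product on the right tends to zero. By Lemma~\ref{lem:dual}(c), $\pi=\nu^{r-1}$ would lie in $\Pi$. Then $\Lambda(\nu^{(j)},\pi)\to\Lambda(\nu,\pi)=0$, a contradiction.

Let $\omega$ be the modulus of continuity of $a\mapsto a^{r-1}$ on $[0,1]$. Choose $0<\eta\le\delta$ so small that $2\omega(2\eta)\le\gamma/2$, and that $\Lambda$ changes by at most $\delta/4$ when $\nu$ changes by at most $\eta$. Divide time into blocks of $\ell=\lfloor\eta R\rfloor$ items, the last of which may be shorter. Each item raises $\Phi(\nu)$ by at most $1/R$. Hence $G$ rises by at most $\eta$ within a block.

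Consider a complete block that starts at a time $t$ with $G_t\ge\delta$. Obtain $\bar\nu$ from $\nu_t$ by replacing all entries that are at most $\eta$ by zero, and put $\bar\pi=\bar\nu^{r-1}$. For large $R$, we have $\min_{\pi\in\Pi}\Lambda(\bar\nu,\pi)\ge\delta/2$, and so $u_{\bar\pi}\cdot p\le-\gamma$ by \eqref{eq:gamma}.

Every positive level that is admissible for $\bar\pi$ holds more than $\ell$ bins at time $t$. The moves attaining $u_{\bar\pi}$ are therefore available throughout the block. Also, $\|P_\tau-\bar\pi\|\le\omega(2\eta)$ throughout the block. By \eqref{eq:change}, an item of size $s$ changes $R\,\Phi(\nu)$ by at most $u_{\bar\pi}(s)+\gamma/2+o(1)$. Summing over the block gives
\begin{align*}
R\big(\Phi(\nu_{t+\ell})-\Phi(\nu_t)\big)&\le u_{\bar\pi}\cdot(A_{t+\ell}-A_t)+\ell\big(\gamma/2+o(1)\big)\\
&\le\ell\big(-\gamma/2+o(1)\big)+2b .
\end{align*}
The right-hand side is negative for large $R$, because $b=o(R)$. Since $\Psi$ is nondecreasing, $G_{t+\ell}\le G_t$.

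As $G_0=0$, it follows that $G\le\delta+\eta$ at the start of every block. Thus $G\le\delta+2\eta\le3\delta$ at all times. Since $\delta$ is arbitrary, Step~1 is proved.

\medskip\noindent\emph{Step 2: $\Psi_n=o(1)$.}

Call a move $e$ \emph{wasteful} if $\sigma_\pi(e)>0$ for some $\pi\in\Pi$. For each of the finitely many wasteful moves, fix one such $\pi$ and apply \eqref{eq:telescope}. All slacks are nonnegative, and the right-hand side is at most $CR+b$. So the run contains at most $CR$ wasteful moves. A wasteful move raises each $J_t(\pi)$, and hence $\Psi_t$, by at most $C_1/R$ for a constant $C_1=C_1(B,p,r)$. Other moves leave them unchanged.

Fix $\epsilon>0$. The bracket in \eqref{eq:Lambda} is continuous on a compact set and vanishes only when $\pi=\nu^{r-1}$. We can therefore choose $0<\eta\le1$ such that
\begin{equation}\label{eq:eta}
\Lambda(\nu,\pi)\le(C_1+1)\eta\quad\Longrightarrow\quad\|\nu^{r-1}-\pi\|\le\epsilon .
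\end{equation}
Divide the run into at most $C/\eta$ epochs, each containing at most $\eta R$ wasteful moves. Consider an epoch $(t_1,t_2]$, and let $\pi_1$ and $\pi_2$ maximize $J_{t_1}$ and $J_{t_2}$ respectively. Step~1 and \eqref{eq:gap} give
\begin{equation}\label{eq:ends}
\Lambda(\nu_{t_1},\pi_1)=o(1),\qquad\Lambda(\nu_{t_2},\pi_2)=o(1).
\end{equation}
For $t_1\le\tau\le t_2$ we have $J_\tau(\pi_1)\ge\Psi_{t_1}\ge\Psi_\tau-C_1\eta$, and so $\Lambda(\nu_\tau,\pi_1)\le C_1\eta+o(1)$. By \eqref{eq:eta} and \eqref{eq:ends}, for large $R$,
\begin{equation}\label{eq:close}
\|P_\tau-\pi_1\|\le\epsilon\ \ (t_1\le\tau\le t_2),\qquad\|\pi_1-\pi_2\|\le2\epsilon .
\end{equation}

Let $(h,s)$ be any move made during the epoch. By \eqref{eq:greedy}, \eqref{eq:close} and Lemma~\ref{lem:dual}(b), there is a constant $C_2=C_2(B,p,r)>0$ such that, for large $R$,
\[
\pi_1(h+s)-\pi_1(h)-u_{\pi_1}(s)\le\epsilon'\triangleq C_2\epsilon .
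\]
Write $y^-$ for $y^-_{\pi_1}$. By Lemma~\ref{lem:dual}(a),
\begin{equation}\label{eq:slack}
0\le\sigma_{\pi_1}(h,s)\le\epsilon'+y^-(h)-y^-(h+s).
\end{equation}

The function $y^-$ takes at most $B-1$ positive values. So for some $i\in\{0,\ldots,B-1\}$, none of them lies in $(i\epsilon',(i+1)\epsilon']$. Let
\[
H=\{h:\ y^-(h)>(i+1)\epsilon'\},
\]
and note that $0\notin H$. We bound the total slack in the epoch by separating two kinds of moves.
\begin{itemize}
\item A move that starts at $h\notin H$ has $y^-(h)\le i\epsilon'$. By \eqref{eq:slack}, it ends outside $H$ and has slack at most $B\epsilon'$. Its slack is zero unless it is wasteful. These moves contribute at most $B\epsilon'\eta R$.
\item Since no bin enters $H$ during the epoch, a move that starts in $H$ involves a bin whose level was in $H$ at time $t_1$. By \eqref{eq:Lambda} and \eqref{eq:ends}, the number of such bins is at most $R\,(y^-\cdot\nu_{t_1})/\epsilon'=o(R)$. Each receives at most $B$ items, and each slack is at most $C$. These moves contribute $o(R)$.
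\end{itemize}

By Lemma~\ref{lem:dual}(b) and \eqref{eq:close}, the slacks $\sigma_{\pi_1}$ and $\sigma_{\pi_2}$ differ by at most $C\epsilon$ on wasteful moves. They both vanish on all other moves. Therefore
\[
\Psi_{t_2}-\Psi_{t_1}\le J_{t_2}(\pi_2)-J_{t_1}(\pi_2)=\frac1R\sum_{t_1<\tau\le t_2}\sigma_{\pi_2}(e_\tau)\le C\epsilon\eta+o(1).
\]
Summing over the epochs gives $\Psi_n\le C\epsilon+o(1)$. Since $C$ does not depend on $\epsilon$ or $\eta$, Step~2 is proved.

\medskip\noindent\emph{Step 3: Conclusion.}

The two steps give $\Phi(\nu_n)=o(1)$. But $\|\nu_n\|=1$, so $\Phi(\nu_n)\ge1/r$. This contradiction proves \eqref{eq:path}.

For i.i.d.\ items, each coordinate of $A_t-tp$ is a martingale whose variance at time $n$ is at most $n$. Doob's inequality gives
\[
E\Big[\max_{t\le n}\|A_t-tp\|_1\Big]\le2|\cS|\sqrt n .
\]
The waste is at most $(B-1)\|N_n\|$, so by \eqref{eq:path} its expectation is $O(\sqrt n)$.

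\end{document}
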